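\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\algoname}{\textsc{fair-bias}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calU}{\mathcal{U}}

\title{Stochastic Online Metric Matching by Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online minimum-cost metric matching with requests drawn i.i.d.\ from a known distribution. Gupta, Guruganesh, Peng and Wajc proved that their algorithm \algoname is $O((\log\log\log n)^2)$-competitive for this problem, and three recent papers obtain constant ratios.

We give a short, self-contained proof that \algoname is $8$-competitive for every metric and every request distribution. The proof rests on one inequality: the expected cost of a step with $k$ free servers exceeds that of a step with $2k$ free servers by at most $2\,\E[\OPT]/\sqrt{nk}$. This inequality follows from convexity and a balls-and-bins estimate, where the bins are the pieces of the algorithm's own fractional matching.
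\end{abstract}

\section{Introduction}

In stochastic online metric matching, a set $S$ of $n$ servers is placed in a finite metric space $(X,d)$, possibly with several servers at one point. Requests $r_1,\dots,r_n$ are sampled independently from a known distribution $\calD$ on $X$ and revealed one by one. Before seeing the next request, the algorithm must permanently assign the current one to an unused server, and it pays the distance between the two. Write $\ALG$ for its total payment, and $\OPT$ for the cost of a cheapest perfect matching between the requests and the servers. The algorithm is \emph{$\alpha$-competitive} if $\E[\ALG]\le\alpha\cdot\E[\OPT]$.

For adversarial requests, the optimal deterministic ratio is $2n-1$~\cite{KP93,KMV94}, and randomization achieves $O(\log^2 n)$~\cite{BBGN14}. For requests in random order, the optimal ratio is $\Theta(\log n)$~\cite{Rag16}. Gupta, Guruganesh, Peng and Wajc~\cite{GGPW19} showed that i.i.d.\ requests are easier. Their main theorem is that an algorithm called \algoname is $O((\log\log\log n)^2)$-competitive on general metrics; they also proved a ratio of $9$ on trees.

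Constant ratios for general metrics were found recently by three groups. Fakcharoenphol, Manurangsi and Vajanopath~\cite{FMV26} proved that \algoname is $O(1)$-competitive. Fan and Kang~\cite{FK26} proved a ratio of $700$ when $\calD$ is uniform over the servers, and hence $1401$ in general. Bansal et al.~\cite{BGJPPR26} proved a ratio of $11$ for the \textsc{soar} algorithm of~\cite{CKKZ26}, and deduced a ratio of $23$ for \algoname. Our contribution is a simpler proof, which also gives a smaller constant than these.

\begin{thm}[Main Theorem]\label{thm:main}
For every finite metric, every placement of the servers and every known request distribution, \algoname is $8$-competitive.
\end{thm}

In particular, Theorem~\ref{thm:main} implies both the general bound and the tree bound of~\cite{GGPW19}.

\subsection{Our Techniques}

As Gupta et al.\ observed, when $k$ servers are free, \algoname pays in expectation the cost $m_k$ of fractionally matching $\calD$ to $k$ random servers. It is easy to see that $m_k=O(\E[\OPT]/k)$, but this only sums to $O(\log n)\cdot\E[\OPT]$. To do better, we compare $m_k$ with $m_{2k}$.

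An optimal fractional matching of $\calD$ to $2k$ servers cuts $\calD$ into $2k$ pieces of equal mass, one per server. Keep a random half of these servers, and let each keep its piece. The average cost per server is unchanged in expectation, so it remains to pay for moving mass between the discarded pieces and the kept ones. For this, regard the pieces as bins and the $n$ requests as balls. The $k$ fullest bins also form a random half, and together they receive a surplus of $\Omega(\sqrt{nk})$ requests, which the offline optimum must move. This yields
\[
m_k\le m_{2k}+\frac{2\,\E[\OPT]}{\sqrt{nk}},
\]
and the theorem follows by summing over $k$.

\medskip\noindent\textbf{Relation to Earlier Proofs.}
The idea of conditioning on the $k$ fullest bins is due to Gupta et al.~\cite{GGPW19}, whose bins are single servers. The argument closest to ours is that of Fakcharoenphol et al.~\cite{FMV26}. They take the bins to be clusters of servers, and pay separately for movement within and between clusters. Their clusters come from a spanning-tree tour, so they need an integrality-gap bound on the tree's weight, and a further recurrence for sampled servers that share a cluster. Fan and Kang~\cite{FK26} also group nearby servers. They bound the group radii with Lipschitz test functions, and treat crowded groups by a convex-order comparison.

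What is new here is the choice of bins. Taking them from the optimal solution for $2k$ servers makes the cost within bins exactly $m_{2k}$, and puts exactly one sampled server in each bin. Thus there is no clustering to construct and there are no collisions to handle.

The shortest previous proof we know is that of Bansal et al.~\cite{BGJPPR26}. It reduces to i.i.d.\ servers and shows that the offline optimum grows at least logarithmically in the number of request--server pairs. The steps are an urn process that copies points, its relation to geometric multiplicities, a dual-price argument for the most-copied pairs, and a limit to exponential order statistics. An induction then sums the resulting bounds. Our proof works directly with the given servers and distribution, and uses only the triangle inequality, Jensen's inequality and one fourth moment.

\subsection{Further Related Work}

Yang and Yu~\cite{YY26} reduce arbitrary servers to i.i.d.\ servers, and obtain constant ratios for smooth Euclidean distributions in dimension at least three. Harada~\cite{Har26} and Fakcharoenphol et al.~\cite{FMV26} treat \emph{unknown} distributions. The latter show that if \algoname is $\rho$-competitive under the uniform distribution over the servers, then a variant that does not know $\calD$ is $(4\rho+1)$-competitive for every $\calD$. Theorem~\ref{thm:main} therefore gives a ratio of $33$ in that model.

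\section{The Algorithm}

This section recalls \algoname and the formula for its expected cost, both due to Gupta et al.~\cite{GGPW19}. They state the algorithm for the uniform distribution over the servers and reduce other distributions to this one. Following~\cite{FMV26}, we run it on $\calD$ directly.

\subsection{Notation}

We view distributions on $X$ as vectors in $\mathbb{R}^X$. Let $\delta_x$ be the unit vector at the point $x$, or at the location of $x$ if $x$ is a server. Put $\chi_T:=\sum_{s\in T}\delta_s$ for $T\subseteq S$, and $R:=\sum_{i=1}^n\delta_{r_i}$. Let $\calU_k$ be the uniform distribution on the $k$-subsets of $S$.

For $v\in\mathbb{R}^X$ with coordinates summing to zero, let $\|v\|$ be the least cost of a flow with net outflow $v(x)$ at each $x\in X$, where a unit sent from $x$ to $y$ costs $d(x,y)$. Flows can be scaled, reversed and added, so $\|\cdot\|$ is a norm. If $a,b\ge0$ have equal total mass, then $\|a-b\|$ is the least cost of a fractional matching between $a$ and $b$. Indeed, such a matching is a flow. Conversely, a flow gives a matching of no greater cost: decompose it into paths and cycles, drop the cycles, shortcut the paths, and match the remaining mass in place.

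In particular, $\|R-\chi_S\|\le\OPT$. By Jensen's inequality, every random variable $Y$ defined jointly with the requests satisfies
\begin{equation}\label{eq:jensen}
\E\,\big\|\,\E[R\mid Y]-\chi_S\big\|\le\E[\OPT].
\end{equation}

A \emph{split} of $\calD$ among a nonempty set $T\subseteq S$ is a family of distributions $(\calD_s)_{s\in T}$ on $X$ whose average is $\calD$. Its cost is the average of $c_s:=\sum_x\calD_s(x)\,d(s,x)$ over $s\in T$. A split is just a fractional matching between $\chi_T/|T|$ and $\calD$, so the least cost of a split is
\[
M(T):=\Big\|\frac{\chi_T}{|T|}-\calD\Big\|.
\]
Finally, let $m_k:=\E_{T\sim\calU_k}[M(T)]$.

\subsection{Algorithm Description}

\begin{algorithm}[h]
\caption{\algoname}
\begin{algorithmic}[1]
\State $S_n\gets S$.
\For{$k=n,n-1,\dots,1$}
\State find a cheapest split $(\calD_s)_{s\in S_k}$ of $\calD$ among the free servers $S_k$.
\State given the next request $r$, pick $s\in S_k$ with probability $\calD_s(r)/(k\,\calD(r))$.
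\State match $r$ to $s$ and set $S_{k-1}\gets S_k\setminus\{s\}$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lem}[Structure Lemma \cite{GGPW19}]\label{lem:structure}
$\E[\ALG]=\sum_{k=1}^n m_k$.
\end{lem}
\begin{proof}
Given the past, the next request and its server are $(r,s)$ with probability $\calD_s(r)/k$. So the step has expected cost $M(S_k)$, and $s$ is uniform in $S_k$. The latter fact gives $S_k\sim\calU_k$ by downward induction on $k$, and hence the step costs $m_k$ in expectation.
\end{proof}

\section{Bounds for General Metrics}

We start with an estimate for balls and bins, and use it to compare $m_k$ with $m_{2k}$ for $k\le n/2$. We then bound $m_k$ directly for $k>n/2$, and add up.

\subsection{Balls and Bins: The Fuller Half}

\begin{lem}\label{lem:bins}
Throw $n$ balls independently and uniformly into $2k\le n$ bins. Let $N_s$ be the load of bin $s$, and let $A$ consist of the $k$ fullest bins, with ties broken uniformly at random. Then $A$ is a uniformly random set of $k$ bins, and there is a number $\Delta\ge\frac12\sqrt{nk}$ such that
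\[
\E[N_s\mid A]=\frac{n+\Delta}{2k}\ \text{ for } s\in A,
\qquad
\E[N_s\mid A]=\frac{n-\Delta}{2k}\ \text{ for } s\notin A.
\]
\end{lem}
\begin{proof}
The experiment is invariant under permuting the bins. Hence $A$ is uniform, and $\E[N_s\mid A]$ depends only on whether $s\in A$. As the loads sum to $n$, the formulas hold with
\[
\Delta:=\E\Big[\sum_{s\in A}N_s-\sum_{s\notin A}N_s\Big].
\]
The set $A$ maximizes the difference in brackets among all sets of $k$ bins. Comparing it with the set that takes the fuller bin from each of $k$ fixed disjoint pairs gives $\Delta\ge k\,\E|Z|$, where $Z:=N_1-N_2$.

We finish with the standard fourth moment method~\cite{Ber97}, used similarly in~\cite{FK26}. The variable $Z$ is a sum of $n$ independent symmetric variables in $\{-1,0,1\}$, each nonzero with probability $1/k$. With $\lambda:=n/k\ge1$, this gives $\E[Z^2]=\lambda$ and $\E[Z^4]\le\lambda+3\lambda^2\le4\lambda^2$. H\"older's inequality $\E[Z^2]\le(\E|Z|)^{2/3}(\E[Z^4])^{1/3}$ now yields $\E|Z|\ge\frac12\sqrt{\lambda}$, as required.
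\end{proof}

\subsection{Relating Balls and Bins to the Cost of a Step}

\begin{lem}[Halving Lemma]\label{lem:halving}
For $1\le k\le n/2$, we have $\displaystyle m_k\le m_{2k}+\frac{2\,\E[\OPT]}{\sqrt{nk}}$.
\end{lem}
\begin{proof}
Fix a set $T$ of $2k$ servers and a cheapest split $(\calD_s)_{s\in T}$. For a $k$-subset $A\subseteq T$, let
\[
z_A:=\frac1k\sum_{s\in A}\calD_s-\calD,
\qquad\text{and note that}\qquad z_{T\setminus A}=-z_A .
\]
Since $\|\delta_s-\calD_s\|\le c_s$, the triangle inequality gives $M(A)\le\frac1k\sum_{s\in A}c_s+\|z_A\|$. A uniformly random $A$ contains each $s\in T$ with probability $1/2$, so
\begin{equation}\label{eq:inherit}
\E_A[M(A)]\le M(T)+\E_A\|z_A\|.
\end{equation}

To bound the last term, generate each request by picking a uniformly random bin $s\in T$ and then a point from $\calD_s$, independently for all requests. The requests are then i.i.d.\ with distribution $\calD$. Let $A$ be the set of the $k$ fullest bins, as in Lemma~\ref{lem:bins}. It is a uniformly random $k$-subset of $T$, and it depends only on the bin choices and the tie-breaking. Therefore
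\[
\E[R\mid A]=\sum_{s\in T}\E[N_s\mid A]\cdot\calD_s
=\frac{n+\Delta}{2}\,(\calD+z_A)+\frac{n-\Delta}{2}\,(\calD-z_A)
=n\calD+\Delta z_A .
\]
Put $v:=n\calD-\chi_S$. By~\eqref{eq:jensen}, and because $z_A$ and $-z_A=z_{T\setminus A}$ have the same distribution,
\[
\E[\OPT]\ge\E_A\|v+\Delta z_A\|
=\E_A\,\frac{\|v+\Delta z_A\|+\|v-\Delta z_A\|}{2}
\ge\Delta\cdot\E_A\|z_A\|.
\]
Thus $\E_A\|z_A\|\le2\,\E[\OPT]/\sqrt{nk}$ for every $T$. Substitute this in~\eqref{eq:inherit} and average over $T\sim\calU_{2k}$, which makes $A\sim\calU_k$.
\end{proof}

For large $k$ it is enough to subsample the optimal matching, a device also used in~\cite{YY26,BGJPPR26,FMV26}.

\begin{lem}\label{lem:large}
For $1\le k\le n$, we have $m_k\le\left(\frac2k-\frac1n\right)\E[\OPT]$.
\end{lem}
\begin{proof}
Choose a uniformly random set $I$ of $n-k$ request indices, independently of the requests and of their optimal matching, and put $R_I:=\sum_{i\in I}\delta_{r_i}$. Let $T$ be the set of servers that this matching assigns to the other $k$ indices. Then $T\sim\calU_k$, and
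\[
k\cdot M(T)=\|k\calD-\chi_T\|\le\|R_I+k\calD-\chi_S\|+\|\chi_{S\setminus T}-R_I\|.
\]
Since $R_I+k\calD=\E[R\mid I,(r_i)_{i\in I}]$, the first term has expectation at most $\E[\OPT]$, by~\eqref{eq:jensen}. The second is at most the cost of the optimal matching's edges at $I$, whose expectation is $(1-k/n)\,\E[\OPT]$.
\end{proof}

\subsection{Our Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ is trivial, so let $n\ge2$. The uniform distribution on a $(k+1)$-set is the average of the uniform distributions on its $k$-subsets, so convexity of the norm gives $m_{k+1}\le m_k$. Hence, by Lemma~\ref{lem:structure},
\[
\sum_{k\le n/2}m_{2k}\le\frac12\sum_{k\le n/2}(m_{2k-1}+m_{2k})\le\frac12\,\E[\ALG].
\]
Applying Lemma~\ref{lem:halving} for $k\le n/2$ and Lemma~\ref{lem:large} for $k>n/2$, we get
\[
\E[\ALG]=\sum_{k=1}^n m_k\le\frac12\,\E[\ALG]
+\Bigg(\sum_{k\le n/2}\frac{2}{\sqrt{nk}}+\sum_{n/2<k\le n}\Big(\frac2k-\frac1n\Big)\Bigg)\E[\OPT].
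\]
The first sum in parentheses is at most $\frac{2}{\sqrt n}\cdot2\sqrt{n/2}=2\sqrt2$. The second is at most $2\cdot\frac56-\frac12=\frac76$, because it has at least $n/2$ terms and $\sum_{n/2<k\le n}\frac1k=1-\frac12+\frac13-\dots\pm\frac1n\le\frac56$. Rearranging,
\[
\E[\ALG]\le\Big(4\sqrt2+\frac73\Big)\E[\OPT]\le8\cdot\E[\OPT].\qedhere
\]
\end{proof}

The same two lemmas also bound each step separately: $m_k\le7\,\E[\OPT]/\sqrt{nk}$ for all $k$. For $k>n/2$ this follows from Lemma~\ref{lem:large}. For smaller $k$ it follows from Lemma~\ref{lem:halving} by downward induction, since $7/\sqrt2+2\le7$. Under the uniform distribution over the servers, a bound of this order was proved for trees in~\cite{GGPW19}, and for general metrics, by a longer argument, in~\cite{FK26}.

\section{Open Questions}

The optimal ratio for known i.i.d.\ arrivals is still unknown. Bansal et al.~\cite{BGJPPR26} prove a lower bound of $e/2-o(1)$. They also report improving on their ratio of $11$ by much more complicated arguments, without stating the resulting constants. We do not expect $8$ to be tight. What is the exact competitive ratio of \algoname, and does any online algorithm do better?

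\end{document}
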